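# Non-structure in $\lambda^{++}$ via towers

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

The purpose of this paper is to give a short proof of the main theorem of Shelah's [Sh838].

**0.1 Theorem.** *Assume:*

- (A) $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$;
- (B) *$\mathfrak s$ is an almost good $\lambda$-frame;*
- (C) *$K^{\mathfrak s}$ has fewer than $\mu_{\rm unif}(\lambda^{++},2^{\lambda^+})$ pairwise non-isomorphic $\lambda^+$-saturated models of cardinality $\lambda^{++}$.*

*Then:*

1. *Every basic triple extends to a uniqueness triple.*
2. *If $\mathfrak s$ is categorical in $\lambda$, then $\mathfrak s$ is a good $\lambda$-frame and every basic type is realized by a uniqueness triple.*

This is [Sh838, 4.32], with no assumption on the saturation of the weak diamond ideal. Shelah adds that the many models can be found in the classes $K^{\mathfrak u,\mathfrak h}$ attached to his construction framework. We do not use that framework and do not reprove this addendum. We do keep the consequence recorded in (C), that the models are saturated.

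Shorter proofs are known under further hypotheses. The "lean" version of [Sh838], used in [JS], assumes that the weak diamond ideal on $\lambda^+$ is not $\lambda^{++}$-saturated. Vasey [Va, Appendix E], following Shelah, assumes amalgamation and stability in $\lambda^+$. Brodsky and Jarden [BJ] assume these and $\diamondsuit_{\lambda^+}$, but ask much less of the frame. The full theorem is obtained in [Sh838] by building a class of triples with a weak form of uniqueness, then a weak non-forking relation, and by using three different coding arguments.

Here there is a single non-structure theorem, 2.3, and neither auxiliary notion appears. Two changes make this possible. First, we ask for delayed uniqueness of *towers*, and over *every* universal extension of the base. Two short claims, 1.8 and 1.9, then replace the intermediate structure theory. Second, the two values of a coded bit differ by an automorphism fixing everything promised so far. So what is promised at a given level of the construction is a single model, and this model does not depend on the bits.

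Several ideas are taken from [Sh838]: the tree of approximations with promises on a club of levels, delayed uniqueness (8.7 there), the arguments behind our 1.6 and 4.2(c) (5.19 and 7.19 there), and the final count (9.1 there). Towers and full towers go back to [SV]; see also [GVV]. Deriving an independence relation from objects with uniqueness follows [Sh600, §6], and the conjugation argument follows [Sh705, §1]. No result of [Sh838] is used.

**Reading plan.** §1 is about models of cardinality $\lambda$ and uses no set theory. §2 states the non-structure theorem. A reader who accepts it will find the proof of 0.1 in §3 and §4. It is proved in §5, which depends only on 1.1–1.6 and §2.

**0.2 Notation.** The class $K=K^{\mathfrak s}$ is an abstract elementary class with ${\rm LS}(K)\le\lambda$ and vocabulary of size at most $\lambda$. Its order is $\le$, and embeddings are $\le$-embeddings. Models have cardinality $\lambda$ unless said otherwise, and $\mathbf S(A)$ is the set of orbital types over $A$.

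A model $B\ge A$ is *universal over $A$* if every extension of $A$ in $K_\lambda$ embeds into $B$ over $A$. A larger model $M$ is *($\lambda^+$-)saturated* if for all $A\le M$ and $A\le B$, the model $B$ embeds into $M$ over $A$. "Almost all $\delta$" means all $\delta$ in some club of $\lambda^+$.

**0.3 Definition.** 1) In an *almost good $\lambda$-frame* ([Sh600, 2.1], [Sh838, 5.2]), $K_\lambda$ has amalgamation, joint embedding, a superlimit model and no maximal model, and $|\mathbf S(A)|\le\lambda$ for all $A$. There is a non-forking relation, and $p\in\mathbf S(A)$ is *basic* if it does not fork over $A$. Basic types are non-algebraic. We use the following axioms.

- (F1) Non-forking is invariant, monotone and transitive.
- (F2) A basic type over $A$ has exactly one non-forking extension to each $B\ge A$.
- (F3) If $\langle A_i:i\le\delta\rangle$ is increasing continuous, $p\in\mathbf S(A_\delta)$, and no $p\restriction A_i$ with $i<\delta$ forks over $A_0$, then $p$ does not fork over $A_0$.
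- (F4) If $A<B$, some element of $B$ has a basic type over $A$.
- (F5) If $a_\ell\in N_\ell$ has a basic type over $A$ for $\ell<2$, then $N_0,N_1$ have an amalgam over $A$ in which neither ${\rm tp}(a_0/N_1)$ nor ${\rm tp}(a_1/N_0)$ forks over $A$.
- (F6) If $\langle A_i:i\le\delta\rangle$ is increasing continuous, each $A_{i+1}$ is universal over $A_i$, and $A_\delta<B$, then for some $c\in B$ and $i<\delta$ the type ${\rm tp}(c/A_\delta)$ does not fork over $A_i$.

Here $\delta<\lambda^+$ is a limit ordinal. The frame is *good* if it also has *local character*: for every increasing continuous $\langle A_i:i\le\delta\rangle$, each basic type over $A_\delta$ does not fork over some $A_i$ with $i<\delta$.

2) A triple $(A,N,a)$ is *basic* if $A\le N$, $a\in N$ and ${\rm tp}(a/A)$ is basic. It is *extended* by $(A',N',a)$ if $A\le A'$, $N\le N'$ and ${\rm tp}(a/A')$ does not fork over $A$. It is a *uniqueness triple* if, for every $C\ge A$, any two amalgams of $N$ and $C$ over $A$ in which ${\rm tp}(a/C)$ does not fork over $A$ are equivalent. That is, they embed into one model by maps agreeing on $N$ and on $C$.

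**0.4 Definition.** Let $\kappa=\lambda^{++}$ and $\chi=2^{\lambda^+}$. A set $\Xi\subseteq{}^\kappa\chi$ is *predictable* if there is $\mathbf c:{}^{<\kappa}\chi\to\chi$ such that for every $b\in\Xi$ some $f\in{}^\kappa\chi$ satisfies $b(\alpha)=\mathbf c(f\restriction\alpha)$ for a club of $\alpha<\kappa$. The cardinal $\mu_{\rm unif}=\mu_{\rm unif}(\kappa,\chi)$ is the least number of predictable sets covering ${}^\kappa\chi$.

This is the covering number of [Sh838, 0.4(1),(2)], which is the form used in [Sh838, 9.1]. The inequality $2^{\lambda^+}<2^{\lambda^{++}}$ serves only to make it large.

**0.5 Fact.** 1) ([DS]; [Sh:f, AP, §1], with Ulam's theorem.) If $2^\lambda<2^{\lambda^+}$, then $\lambda^+$ can be partitioned into $\lambda^+$ sets $S$ with the following property. For every $F:{}^{<\lambda^+}2\to2$ there is $\xi\in{}^S2$ such that $\{\delta\in S:F(f\restriction\delta)\ne\xi(\delta)\}$ is stationary for all $f\in{}^{\lambda^+}2$.

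2) ([Sh600, §1].) Under 0.3(1), every model has a universal extension, so there is a saturated model of cardinality $\lambda^+$. An isomorphism between submodels of size $\lambda$ of two such models extends to an isomorphism between them. Any two *$\omega$-limits over $A$*, that is, unions of $\omega$-chains of universal extensions starting at $A$, are isomorphic over $A$.

## §1 Towers

**1.1 Hypothesis.** From now on $\mathfrak s$ is an almost good $\lambda$-frame, categorical in $\lambda$. We fix a saturated model $\mathfrak C$ with universe $\lambda^+$.

**1.2 Remark.** Categoricity costs nothing in 0.1(1). The copies of the superlimit model are cofinal in $K_\lambda$ and closed under unions of chains of length $<\lambda^+$. So restricting $\mathfrak s$ to them gives a categorical almost good frame $\mathfrak s'$. By cofinality, saturated models of $\mathfrak s'$ are saturated in $K^{\mathfrak s}$, and every basic triple extends to a triple of $\mathfrak s'$. Uniqueness triples of $\mathfrak s'$ are uniqueness triples of $\mathfrak s$, since by (F2) we may enlarge $C$ in 0.3(2).

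We work inside $\mathfrak C$ unless said otherwise. Models are regarded as enumerated, and maps carry the enumeration along. We write $X\equiv_ZY$, and say that $X,Y$ are *conjugate over $Z$*, if an automorphism of $\mathfrak C$ fixing $Z$ pointwise sends $X$ to $Y$.

**1.3 Definition.** 1) A *tower* $\mathcal T$ of length $\gamma\in[1,\lambda^+)$ consists of an increasing, not necessarily continuous, chain $\langle T_i:i\le\gamma\rangle$ and elements $a_i$ for $i<\gamma$, such that each $(T_i,T_{i+1},a_i)$ is a basic triple. Its *base* is $T_0$ and its *top* is $T=T_\gamma$. The top of a tower is always denoted by the corresponding italic letter. The tower is *universal* if $T$ is universal over $T_0$. A *copy* of $\mathcal T$ is its image under an automorphism over $T_0$.

2) $\mathcal T\le\mathcal T'$ means that $\gamma\le\gamma'$ and, for each $i<\gamma$, the triple $(T'_i,T'_{i+1},a'_i)$ extends $(T_i,T_{i+1},a_i)$, and $T\le T'_\gamma$. If $\gamma=\gamma'$, we call $\mathcal T'$ a *lift of $\mathcal T$ over $T'_0$*.

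3) $\mathcal T$ is *free from* $C\ge T_0$ if it has a lift over $C$. Towers $\mathcal T,\mathcal V$ with the same base are *mutually free* if $\mathcal T$ is free from $V$ and $\mathcal V$ is free from $T$.

Basic triples are the towers of length 1. Such a tower $(A,N,a)$ is free from $C$ exactly when ${\rm tp}(a/C)$ does not fork over $A$.

**1.4 Observation.** 1) The top of a tower may be enlarged at will.

2) If $\mathcal T$ is free from $C$, it is free from every model between $T_0$ and $C$. If a lift of $\mathcal T$ is free from $C$, so is $\mathcal T$.

3) A continuous chain of towers of length $<\lambda^+$ has a union, which is a tower extending all of them. It is taken level by level, its top is the union of the tops, and (F3) gives the non-forking.

**1.5 Claim.** 1) *If $\mathcal T,\mathcal V$ have the same base, some copy of $\mathcal T$ is mutually free with $\mathcal V$.*

2) *If $\mathcal T$ is free from $C$ and $C\le C'$, some automorphism over $C$ moves $\mathcal T$ to a tower free from $C'$.*

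*Proof.* 1) We may assume both towers are continuous. Indeed, insert the missing unions and mark the new steps by (F4); a lift of the refined tower yields a lift of the original one.

Let $b_i$ and $a_j$ be the marked elements of $\mathcal V$ and $\mathcal T$. By induction on $i$, and within it on $j$, build a commuting system of embeddings between models $P_{i,j}$. It is to be continuous in each coordinate, with $P_{i,0}=V_i$ and $P_{0,j}=T_j$. Suppressing the embeddings, we require:

- ${\rm tp}(b_i/P_{i,j})$, computed in $P_{i+1,j}$, does not fork over $V_i$;
- ${\rm tp}(a_j/P_{i,j})$, computed in $P_{i,j+1}$, does not fork over $T_j$.

Get $P_{i+1,j+1}$ from (F5) and transitivity. If $i$ or $j$ is a limit, take the direct limit and use (F3). When both are limits, the two direct limits agree.

Embed the last model into $\mathfrak C$ over $V$. The last row and the last column are the required lifts.

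2) We may assume $C<C'$. Apply (1) to a lift of $\mathcal T$ over $C$ and a basic triple $(C,C',b)$. $\square_{1.5}$

Write $\mathcal T\ll\mathcal T'$ if $\mathcal T\le\mathcal T'$, the model $T'$ is universal over $T$, and for every basic $p\in\mathbf S(T)$ there are $\lambda$ many $i\in[\gamma,\gamma')$ such that ${\rm tp}(a'_i/T'_i)$ is a non-forking extension of $p$.

By stability and (F2), every tower has a $\ll$-extension with the same base, obtained by appending $\lambda$ steps and enlarging the top. By (F1) and (F2), composing $\ll$ with $\le$ on either side gives $\ll$.

**1.6 Claim.** *Let $\langle\mathcal T^n:n\le\delta\rangle$ be a continuous chain, where $\delta<\lambda^+$ is a limit and $\mathcal T^n\ll\mathcal T^{n+1}$ for all $n<\delta$. Then $\mathcal T=\mathcal T^\delta$ is universal.*

*Proof.* Let $\gamma_n,\gamma$ be the lengths of $\mathcal T^n,\mathcal T$. Then $T=\bigcup_{i<\gamma}T_i$.

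Given $C_0\ge T_0$, build an increasing chain of models $C_i$ and increasing embeddings $f_i:T_i\to C_i$ for $i<\gamma$, with $f_0={\rm id}$. As elements enter the $C_i$, give them distinct labels below $\lambda$, having reserved $\lambda$ labels for each stage. If $f_i({\rm tp}(a_i/T_i))$ is realized in $C_i$, let $f_{i+1}(a_i)$ be its realization with least label. Amalgamation allows all this.

Let $f=\bigcup f_i$ and $C=\bigcup C_i$. It suffices to show that $fT=C$, for then $f^{-1}$ embeds $C_0$ into $T$ over $T_0$.

Otherwise (F6) gives $c\in C$ and $n<\delta$ such that ${\rm tp}(c/fT)$ does not fork over $fT^n$. Increasing $n$, assume $c\in C_{\gamma_n}$. Since $\mathcal T^n\ll\mathcal T$, (F2) shows that $c$ realizes $f_i({\rm tp}(a_i/T_i))$ for $\lambda$ many $i\ge\gamma_n$. For these $i$, the distinct elements $f(a_i)$ all have labels at most that of $c$. This is impossible. $\square_{1.6}$

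**1.7 Definition.** Let $\mathcal T$ have base $A$.

1) $\mathcal T$ is *determined over* $B\ge A$ if, for every $C\ge B$ and any two copies $\mathcal T^0,\mathcal T^1$ free from $C$,
$$T^0\equiv_BT^1\quad\Longrightarrow\quad T^0\equiv_CT^1 .$$

2) $\mathcal T$ has *uniqueness* if it is determined over $A$. It has *delayed uniqueness* if it is determined over every $B$ universal over $A$.

3) $\mathcal T$ and a tower $\mathcal V$ with base $A$ *amalgamate uniquely* if all copies of $\mathcal T$ mutually free with $\mathcal V$ are conjugate over $V$.

The towers of length 1 with uniqueness are the uniqueness triples. Condition (3) says that all mutually free pairs of copies are conjugate. So it is symmetric, and it holds if either tower has uniqueness.

**1.8 Claim.** *If $\mathcal T$ has delayed uniqueness and amalgamates uniquely with some universal tower $\mathcal V$, then $\mathcal T$ has uniqueness.*

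*Proof.* Let $\mathcal T^0,\mathcal T^1$ be copies free from $C$. Replacing $\mathcal V$ by a copy, assume that it has a lift $\mathcal V'$ over $C$. By 1.5(1), after moving each $\mathcal T^\ell$ over $C$, we may assume that a lift of it over $C$ is mutually free with $\mathcal V'$.

Then $\mathcal T^\ell$ is free from $V'$ and mutually free with $\mathcal V$. Hence $T^0\equiv_VT^1$. Delayed uniqueness gives $T^0\equiv_{V'}T^1$, and $C\le V'$. $\square_{1.8}$

**1.9 Claim.** *Let $\mathcal U$ be a universal tower with base $A$ and delayed uniqueness. Let $V,W$ be universal over $A$. Let $\mathcal U^0,\mathcal U^1$ be copies of $\mathcal U$, each free from $V$ and free from $W$. If $U^0\equiv_WU^1$, then $U^0\equiv_VU^1$.*

*Proof.* Let $P$ be a model including lifts of $\mathcal U^0$ and $\mathcal U^1$ over $V$ and over $W$. Let $\mathcal U^*$ be a copy of $\mathcal U$ free from $P$. We show
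$$U^0\equiv_VU^1\iff U^0\equiv_{U^*}U^1. \tag{1}$$
The same then holds for $W$, which proves the claim.

Let $\mathcal X$ be a lift of $\mathcal U^*$ over $V$, and let $\mathcal Y^\ell$ be the lift of $\mathcal U^\ell$ over $V$ inside $P$. Choose an automorphism $f_\ell$ over $V$ such that $f_\ell\mathcal Y^\ell$ and $\mathcal X$ are mutually free.

Both $\mathcal U^*$ and $f_\ell^{-1}\mathcal U^*$ are free from $Y^\ell$. They are conjugate over $V$, hence over $Y^\ell$ by delayed uniqueness. Precomposing $f_\ell$ with an automorphism over $Y^\ell$, we may therefore assume that $f_\ell$ fixes $V\cup U^*$ pointwise. This does not change $f_\ell\mathcal Y^\ell$.

Now $f_0\mathcal U^0$ and $f_1\mathcal U^1$ are free from $X$, which includes both $V$ and $U^*$. These two models are universal over $A$. So conjugacy of $f_0U^0$ and $f_1U^1$ over either of them is equivalent to conjugacy over $X$. Since each $f_\ell$ fixes $V\cup U^*$, (1) follows. $\square_{1.9}$

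## §2 Coding rules and non-structure

A model of size $\lambda^{++}$ will be built from a chain of models of size $\lambda^+$. At almost every level $\delta<\lambda^+$, an initial segment of this chain leaves a trace of size $\lambda$, which we call a history. A rule says how to act on each history.

**2.1 Hypothesis.** $\mathbf P$ is one of the following classes of towers, not necessarily inside $\mathfrak C$:

- (i) all universal towers;
- (ii) all isomorphic images of lifts of one fixed basic triple.

**2.2 Definition.** 1) A *history* $h$ of length $\gamma$ consists of an increasing continuous chain $\langle A^\alpha:\alpha\le\gamma\rangle$ of models whose universes are ordinals below $\lambda^+$, and towers $\mathcal V^\alpha\in\mathbf P$ for $\alpha<\gamma$, with base $A^\alpha$ and top $A^{\alpha+1}$. Put $A_h=A^\gamma$. The *successors* of $h$ are the histories $h^\frown\mathcal V$.

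2) A *rule* assigns

- to each history $h$, an embedding $e_h:A_h\to\mathfrak C$ and models $e_hA_h\le B_h\le C_h\le\mathfrak C$, where $e_h$ and $B_h$ are increasing and continuous along initial segments;
- to each successor $h'=h^\frown\mathcal V$, an automorphism $\sigma_{h'}$ over $B_h$ such that $e_{h'}\mathcal V$ is free from $C_h$ and from $\sigma_{h'}C_h$.

We write $\sigma^0={\rm id}$ and $\sigma^1=\sigma$.

3) The rule is *saturating* if $B_h$ is universal over $e_hA_h$ whenever $h$ has limit length.

4) The rule is *separating* if the following holds whenever $h',h''$ are successors of $h$ and $g:A_{h'}\to\mathfrak C$ is an embedding extending $e_h$. There is at most one $\ell<2$ for which some embedding $d:C_h\to\mathfrak C$ satisfies
$$dC_h\equiv_{B_{h''}}C_h\quad\text{and}\quad(gA_{h'},\,dC_h)\equiv(e_{h'}A_{h'},\,\sigma^\ell_{h'}C_h).\tag{$*_\ell$}$$

Rules are defined by recursion on the length of $h$. At length 0 we take any $e_h$, and at limits $e_h$ and $B_h$ are unions.

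**2.3 Theorem.** *If $2^\lambda<2^{\lambda^+}$ and $\mathbf P$ has a separating rule, then there are at least $\mu_{\rm unif}$ pairwise non-isomorphic saturated models of cardinality $\lambda^{++}$.*

The proof is in §5. It uses the following.

**2.4 Claim.** *$\mathbf P$ has a saturating rule.*

*Proof.* We also choose towers $\mathcal T_h$, increasing and continuous in $h$, with base $e_hA_h$ and top $B_h=C_h$. All $\sigma_{h'}$ are the identity.

Start with any tower. For $h'=h^\frown\mathcal V$, use 1.5(1) to extend $e_h$ to $e_{h'}$ so that $e_{h'}\mathcal V$ and $\mathcal T_h$ are mutually free. Lift $\mathcal T_h$ over $e_{h'}V$, and let $\mathcal T_{h'}$ be a $\ll$-extension of the lift with the same base. By 1.6 the rule is saturating. $\square_{2.4}$

## §3 Density of uniqueness triples

We give two separating rules. In the first, $B_h$ retains all the earlier $C$'s. In the second it retains nothing beyond $e_hA_h$.

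**3.1 Claim.** *If no member of $\mathbf P$ has delayed uniqueness, then $\mathbf P$ has a separating rule.*

*Proof.* At length 0 let $B_h=e_hA_h$. Always take $C_h$ universal over $B_h$.

Let $h'=h^\frown\mathcal V$. Extending $e_h$ in any way, regard $\mathcal V$ as a tower in $\mathfrak C$ with base $A=e_hA_h$. There are $B\le C$, with $B$ universal over $A$, and copies $\mathcal V^0,\mathcal V^1$ free from $C$ which are conjugate over $B$ but not over $C$. Make three adjustments:

- moving this configuration over $A$, assume $B_h\le B$;
- moving it over $B_h$, assume $C\le C_h$;
- moving each $\mathcal V^\ell$ over $C$, assume by 1.5(2) that it is free from $C_h$.

Now $V^0\equiv_{B_h}V^1$ and $V^0\not\equiv_{C_h}V^1$. Let $e_{h'}$ send $\mathcal V$ to $\mathcal V^0$. Let $\sigma_{h'}$ be an automorphism over $B_h$ sending $V^1$ to $V^0$. Let $B_{h'}$ include $V^0\cup C_h$. Then $\mathcal V^0$ is free from $C_h$ and from $\sigma_{h'}C_h$, and
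$$(V^0,C_h)\not\equiv(V^0,\sigma_{h'}C_h).$$

As $C_h\le B_{h''}$ for every successor $h''$ of $h$, the first half of $(*_\ell)$ forces $d={\rm id}$. So the second half holds for at most one $\ell$. $\square_{3.1}$

**3.2 Claim.** *If some universal tower $\mathcal U$ has delayed uniqueness but not uniqueness, then the class of universal towers has a separating rule.*

*Proof.* Let $B_h=e_hA_h$. By categoricity, choose an isomorphic image $\mathcal U_h$ of $\mathcal U$ with base $B_h$, and let $C_h$ be its top.

For $h'=h^\frown\mathcal V$, extend $e_h$ to $e_{h'}$ so that $e_{h'}\mathcal V$ is mutually free with $\mathcal U_h$. By 1.8 these two towers do not amalgamate uniquely. So there is an automorphism $\sigma_{h'}$ over $B_h$ such that $\sigma_{h'}\mathcal U_h$ is also mutually free with $e_{h'}\mathcal V$, and
$$(e_{h'}V,C_h)\not\equiv(e_{h'}V,\sigma_{h'}C_h). \tag{2}$$

Suppose $d_\ell$ satisfies $(*_\ell)$ for both $\ell=0,1$. The first half of $(*_\ell)$ shows that the copies $d_0\mathcal U_h$ and $d_1\mathcal U_h$ are free from $B_{h''}$ and conjugate over it. The second half shows that both are free from $gV$.

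The models $B_{h''}$ and $gV$ are universal over $B_h$. So 1.9 gives $d_0C_h\equiv_{gV}d_1C_h$. By the second half of $(*_\ell)$ this contradicts (2). $\square_{3.2}$

**3.3 Conclusion.** *Assume 0.1(A),(C). Then some universal tower has uniqueness, and every basic triple extends to a uniqueness triple.*

*Proof.* By 2.3, neither kind of class in 2.1 has a separating rule. By 3.1 some universal tower $\mathcal U$ has delayed uniqueness, and by 3.2 it has uniqueness.

Given a basic triple, apply 3.1 to the corresponding class 2.1(ii). This gives an extension $\mathcal T$ of the triple, of length 1, with delayed uniqueness. By categoricity we may assume that $\mathcal U$ and $\mathcal T$ have the same base. They amalgamate uniquely because $\mathcal U$ has uniqueness. So $\mathcal T$ has uniqueness by 1.8. $\square_{3.3}$

With 1.2, this proves 0.1(1).

## §4 From almost good to good

In this section we assume that some universal tower has uniqueness. By categoricity, whenever $A\le N$ there is then a tower with uniqueness whose base is $A$ and whose top includes $N$. For $B\ge A$, write $N\perp_AB$ if some such tower is free from $B$. This relation is invariant, and it persists when $N$ or $B$ is shrunk to a model including $A$.

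**4.1 Claim.** *Let $A\le N$ and $A\le B$.*

- (a) *Some conjugate $N'$ of $N$ over $A$ satisfies $N'\perp_AB$.*
- (b) *Any two such conjugates are conjugate over $B$.*
- (c) *If $\mathcal T$ has base $A$ and $T\perp_AB$, then $\mathcal T$ is free from $B$.*

*Proof.* Clause (a) holds by 1.5.

Fix a tower $\mathcal X$ with uniqueness, with base $A$ and $B\le X$. Call a conjugate of $N$ over $A$ *special* if $\mathcal X$ is free from it. By uniqueness of $\mathcal X$, any two special conjugates are conjugate over $X$.

Suppose $\mathcal Y$ witnesses $N\perp_AB$, and take a copy $f\mathcal Y$ mutually free with $\mathcal X$. Then $fN$ is special, and $fN\equiv_BN$ by uniqueness of $\mathcal Y$. This proves (b).

For (c), take a copy $\mathcal T'$ of $\mathcal T$ mutually free with $\mathcal X$. Its top is special, so $T'\equiv_BT$ by the above. As $\mathcal T'$ is free from $B$, so is $\mathcal T$. $\square_{4.1}$

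For any $p\in\mathbf S(A)$, basic or not, let $p|B={\rm tp}(c/B)$, where $c\in N$ realizes $p$ and $N\perp_AB$.

This does not depend on $(c,N)$. Given another choice $(c',N')$, take $f$ over $A$ with $fc=c'$ and a model $P\supseteq N\cup f^{-1}N'$. Choose $g$ over $A$ with $gP\perp_AB$. Two uses of 4.1(b) give $c\equiv_Bgc\equiv_Bc'$.

If $p$ is basic, then $p|B$ is its non-forking extension, by 4.1(c).

**4.2 Claim.**

- (a) *If $A\le B\le C$ and $p\in\mathbf S(A)$, then $(p|B)|C=p|C$.*
- (b) *Let $N$ be any model including the tops of at most $\lambda$ towers with base $A$, and let $A\le B$. Then $B$ can be moved over $A$ so that all these towers are free from it.*
- (c) *If $\langle A_i:i\le\delta\rangle$ is increasing continuous, $\delta<\lambda^+$ is a limit and $q\in\mathbf S(A_\delta)$, then $q=(q\restriction A_k)|A_\delta$ for some $k<\delta$.*
- (d) *If $A\le B$ and $p\in\mathbf S(A)$, some isomorphism from $A$ onto $B$ sends $p$ to $p|B$.*

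*Proof.* (a) Take a tower $\mathcal T$ with uniqueness and base $A$, with $c\in T$ realizing $p$, and with a lift $\mathcal T'$ over $B$. Move $\mathcal T'$ over $B$ so that $T'\perp_BC$. By 4.1(c), $\mathcal T'$ is free from $C$, hence so is $\mathcal T$. Thus $c$ realizes both types.

(b) Arrange $N\perp_AB$ and use 4.1(c).

(c) By induction on $i\le\delta$ choose continuous chains of

- embeddings $j_i:A_i\to\mathfrak C$;
- towers $\mathcal T^i$ with base $j_iA_i$, such that $\mathcal T^i\ll\mathcal T^{i+1}$;
- for each $k\le i$, towers $\mathcal X^{k,i}$ with base $j_iA_i$, where $\mathcal X^{k,k}$ has uniqueness and its top includes $T^k$, and $\mathcal X^{k,i}$ is a lift of $\mathcal X^{k,k}$.

At a successor step, (b) lets us extend $j_i$ so that all the towers of stage $i$ lift over $j_{i+1}A_{i+1}$. We then $\ll$-extend the lift of $\mathcal T^i$.

Applying an automorphism, assume $j_\delta={\rm id}$. By 1.6, $q$ is realized in $T^\delta$, hence in some $T^k$ with $k<\delta$. The lift $\mathcal X^{k,\delta}$ shows that $T^k\perp_{A_k}A_\delta$.

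(d) Let $D$ be an $\omega$-limit over $B$. By categoricity, $A$ is the union of an $\omega$-chain $\langle A_n\rangle$ of universal extensions. By (c), $p=p_n|A$ for some $n$, where $p_n=p\restriction A_n$.

Both $A$ and $D$ are $\omega$-limits over $A_n$. An isomorphism between them over $A_n$ sends $p$ to $p_n|D$, which is $p|D$ by (a). In the same way, some isomorphism from $B$ onto $D$ sends $p|B$ to $(p|B)|D=p|D$. Combine the two. $\square_{4.2}$

*Proof of 0.1(2).* By 3.3 this section applies. Let $q$ be basic over the union $A_\delta$ of an increasing continuous chain. By 4.2(c), $q=p|A_\delta$ with $p\in\mathbf S(A_k)$ for some $k<\delta$. By 4.2(d), $p$ is an isomorphic image of $q$, so it is basic. Hence $q$ is its non-forking extension. So $\mathfrak s$ is good.

If $p\in\mathbf S(A)$ is basic, 3.3 gives a uniqueness triple realizing $p|B$ for some $B\ge A$. Pull it back along the isomorphism of 4.2(d). $\square_{0.1}$

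## §5 Proof of the non-structure theorem

Assume the hypotheses of 2.3. By 0.5(1), partition $\lambda^+$ into sets $S_*$ and $S_\varepsilon$ for $\varepsilon<\lambda^+$, each with the property stated there. In particular $S_*$ is stationary.

At a level $\delta\in S_*$ we use the saturating rule of 2.4. At all other levels we use the separating rule. The symbols $e_h,B_h,C_h,\sigma_h$ refer to the rule of the level under discussion.

### (A) The tree

For each sequence $\nu$ of members of ${}^{\lambda^+}2$ of length $\beta<\lambda^{++}$ we choose the following.

- (a) A saturated model $M^\nu$ whose universe is an ordinal in $[\lambda^+,\lambda^{++})$, with a filtration $\langle M^\nu_i:i<\lambda^+\rangle$. The models $M^\nu$ are strictly increasing and continuous in $\nu$.
- (b) If $\nu=\varrho^\frown\eta$, a continuous chain of towers $\langle\mathcal V^\nu_i:i<\lambda^+\rangle$ such that, for almost all $\delta$, the tower $\mathcal V^\nu_\delta$ lies in $\mathbf P$ and has base $M^\varrho_\delta$ and top $M^\nu_\delta$.

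These data determine histories. Let $\pi^\nu_\delta$ be the order-preserving map of $M^\nu_\delta$ onto an ordinal. Since $\beta\subseteq M^\nu$, we may put $u_\delta=\beta\cap M^\nu_\delta$. By closing off and taking diagonal intersections, for almost all $\delta$:

- $u_\delta\cup\{\beta\}$ contains 0 and is closed under predecessors, and under successors up to $\beta$;
- $M^{\nu\restriction\alpha}_\delta=M^\nu_\delta\cap M^{\nu\restriction\alpha}$ for $\alpha\in u_\delta\cup\{\beta\}$, and these models form a continuous chain;
- the conclusion of (b) holds at $\delta$ for each $\nu\restriction(\alpha+1)$ with $\alpha\in u_\delta$.

So $\pi^\nu_\delta$ sends this chain, with the towers $\mathcal V^{\nu\restriction(\alpha+1)}_\delta$ for $\alpha\in u_\delta$, to a history $h^\nu_\delta$.

Each $M^{\nu\restriction\alpha}_\delta$ is an initial segment of $M^\nu_\delta$, so the collapsing maps cohere. Hence, for almost all $\delta$, the proper initial segments of $h^\nu_\delta$ are the histories $h^{\nu\restriction\alpha}_\delta$ with $\alpha\in u_\delta$.

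For almost all $\delta$ we also choose an isomorphism $k^\nu_\delta:\mathfrak C\to M^\nu$. Each of the following is required to hold for almost all $\delta$.

- (c) $k^\nu_\delta\, e_{h^\nu_\delta}\,\pi^\nu_\delta$ is the identity on $M^\nu_\delta$.
- (d) If $\varrho\trianglelefteq\nu$, then $k^\nu_\delta$ and $k^\varrho_\delta$ agree on $B_{h^\varrho_\delta}$.
- (e) If $\nu=\varrho^\frown\eta$, then $k^\nu_\delta\,\sigma^{\eta(\delta)}_{h^\nu_\delta}$ and $k^\varrho_\delta$ agree on $C_{h^\varrho_\delta}$.

**Case 1: $\nu$ is empty.** Take $M^\nu=\mathfrak C$, and get (c) from 0.5(2).

**Case 2: $\beta$ is a limit.** Let $M^\nu$ be the union of the earlier models. For almost all $\delta$, by (d) and a diagonal intersection, the maps
$$k^{\nu\restriction\alpha}_\delta\restriction B_{h^{\nu\restriction\alpha}_\delta}\qquad(\alpha\in u_\delta)$$
form a chain. Their union embeds $B_{h^\nu_\delta}$ into $M^\nu$ and satisfies (c) and (d).

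For $\delta\in S_*$ its range is universal over $M^\nu_\delta$. There are unboundedly many such $\delta$, so $M^\nu$ is saturated. Extend each of the unions to an isomorphism $k^\nu_\delta$.

**Case 3: $\nu=\varrho^\frown\eta$.** Write $M,M_\delta,h_\delta,k_\delta$ for the objects attached to $\varrho$. We build continuous chains, indexed by $i<\lambda^+$, of models $A_i\le M$, embeddings $j_i:A_i\to\mathfrak C$, and towers $\mathcal V_i$ in $\mathfrak C$ with base $j_iA_i$.

Start with $A_0=M_0$ and some $\mathcal V_0\in\mathbf P$. The step from $i$ to $i+1$ has two parts.

*First part.* Call $i=\delta$ *active* if it is a limit, $A_\delta=M_\delta$, and $h_\delta,k_\delta$ are defined and satisfy (c). If $i$ is not active, put $A'=A_i$ and $j'=j_i$.

If $\delta$ is active, well-order $V_\delta$ as follows: first $j_\delta M_\delta$ in the order of $M_\delta$, then the remaining elements in the order of $\lambda^+$. Let $r_\delta$ collapse this order to an ordinal. Then $h'={h_\delta}^\frown r_\delta\mathcal V_\delta$ is a history. Choose an automorphism $\tau_\delta$ of $\mathfrak C$ such that $\tau_\delta e_{h'}r_\delta$ is the identity on $V_\delta$. Put
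$$A'=k_\delta C_{h_\delta},\qquad j'=\tau_\delta\,\sigma_{h'}^{\eta(\delta)}\,k_\delta^{-1}\restriction A'.$$
Then $j'$ extends $j_\delta$, by (c) and because $\sigma_{h'}$ fixes $B_{h_\delta}$. By the definition of a rule, $\mathcal V_\delta$ is free from $j'A'$.

*Second part.* Choose $A_{i+1}\le M$ including $A'\cup M_i$. By 1.5(2), extend $j'$ to $j_{i+1}$ so that $\mathcal V_i$ is free from $j_{i+1}A_{i+1}$. Let $\mathcal V_{i+1}$ be a lift of $\mathcal V_i$ over this model, with top enlarged to contain the element $i$ of $\mathfrak C$. In case 2.1(i), replace it by a $\ll$-extension with the same base.

At every limit $\delta$ we have $\mathcal V_\delta\in\mathbf P$, by 1.6 in case 2.1(i) and by 1.4(3) in case 2.1(ii).

In the end $\bigcup V_i=\mathfrak C$, and $j=\bigcup j_i$ embeds $M$ into $\mathfrak C$. It is not onto, since it misses the first marked element of $\mathcal V_0$. Well-order $\mathfrak C$ in the same way as above, with $jM$ first, and let $r$ be the collapse. Then $rj={\rm id}_M$. Put
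$$M^\nu=r\mathfrak C,\qquad M^\nu_i=rV_i,\qquad \mathcal V^\nu_i=r\mathcal V_i,\qquad k^\nu_\delta=r\tau_\delta .$$

Almost all $\delta$ are active and satisfy $V_\delta\cap jM=jM_\delta$. For these, $r_\delta=\pi^\nu_\delta r\restriction V_\delta$, and so $h'=h^\nu_\delta$ for almost all $\delta$. The choice of $\tau_\delta$ gives (c), and the choice of $j'$ gives (e). Clause (d) follows from (e) and the induction hypothesis.

### (B) Decoding

**5.1 Claim.** *There is $F:{}^{<\lambda^+}2\to2$ with the following property. Suppose $\varrho^\frown\zeta\trianglelefteq\nu$, and $M^{\varrho^\frown\eta}$ embeds into $M^\nu$ over $M^\varrho$. Then there is $f\in{}^{\lambda^+}2$ such that, for almost all $\delta$,*
$$\delta\notin S_*\ \text{ and }\ \zeta(\delta)=0\quad\Longrightarrow\quad F(f\restriction\delta)=\eta(\delta).$$

*Proof.* Let $G$ be the embedding, and put $\nu'=\varrho^\frown\eta$ and $\nu''=\varrho^\frown\zeta$. For almost all $\delta$, the map $G$ sends $M^{\nu'}_\delta$ into $M^\nu_\delta$. Consider
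$$D_\delta=\big(h^{\nu'}_\delta,\ h^\nu_\delta,\ \pi^\nu_\delta\,G\,(\pi^{\nu'}_\delta)^{-1}\big).$$

*Step 1: $D_\delta$ determines $\eta(\delta)$,* for almost all $\delta\notin S_*$ with $\zeta(\delta)=0$.

From $D_\delta$ we read off $h'=h^{\nu'}_\delta$, its predecessor $h=h^\varrho_\delta$, and the successor $h''=h^{\nu''}_\delta$ of $h$ along $h^\nu_\delta$. We also read off
$$g=e_{h^\nu_\delta}\,\pi^\nu_\delta\,G\,(\pi^{\nu'}_\delta)^{-1},$$
which extends $e_h$. We claim that $d=(k^\nu_\delta)^{-1}k^\varrho_\delta\restriction C_h$ satisfies $(*_{\eta(\delta)})$. Recall that a self-embedding of $\mathfrak C$ agrees with an automorphism on any submodel of size $\lambda$.

The self-embedding $(k^\nu_\delta)^{-1}k^{\nu''}_\delta$ fixes $B_{h''}$ by (d). It extends $d$ by (e), since $\zeta(\delta)=0$. This is the first half of $(*_{\eta(\delta)})$.

The self-embedding $\theta=(k^\nu_\delta)^{-1}G\,k^{\nu'}_\delta$ satisfies $\theta e_{h'}=g$ by (c). It satisfies $\theta\sigma_{h'}^{\eta(\delta)}\restriction C_h=d$ by (e), since $G$ fixes $M^\varrho$. This is the second half.

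As the rule is separating, $\eta(\delta)$ is the unique $\ell$ for which $(*_\ell)$ has a solution.

*Step 2: coding $D_\delta$.* Form a two-sorted structure from $M^{\nu'}$ and $M^\nu$, with their orders and the map $G$. Add to the sort $M^\nu$ two relations in the variables $x,\alpha,i,j$:

- "$x$ lies in the $j$-th model of $\mathcal V_i^{\nu\restriction(\alpha+1)}$";
- "$x$ is the $j$-th marked element of $\mathcal V_i^{\nu\restriction(\alpha+1)}$".

Do the same for the sort $M^{\nu'}$. The vocabulary is fixed and has size at most $\lambda$. Copy the structure onto $\lambda^+$, and code its atomic diagram by $f\in{}^{\lambda^+}2$, using a pairing fixed in advance.

For almost all $\delta$, the sequence $f\restriction\delta$ codes a copy of the substructure with sorts $M^{\nu'}_\delta$ and $M^\nu_\delta$. For almost all $\delta$, this substructure describes in full each tower indexed by $i<\delta$ and by one of its ordinals $\alpha$. We recover $D_\delta$ from it by collapsing each sort and taking the unions of these towers over $i<\delta$.

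Let $F$ perform this recovery and return the unique $\ell$ of Step 1, or 0 if the procedure fails. This definition refers only to the rule and the pairing. $\square_{5.1}$

For each $\varepsilon<\lambda^+$ take $\xi_\varepsilon\in{}^{S_\varepsilon}2$ as in 0.5(1) for $F$. For $w\subseteq\lambda^+$, let $\eta_w$ equal $\xi_\varepsilon$ on $S_\varepsilon$ for each $\varepsilon\in w$, and 0 elsewhere.

**5.2 Conclusion.** *If $w\not\subseteq w'$ and $\varrho^\frown\eta_{w'}\trianglelefteq\nu$, then $M^{\varrho^\frown\eta_w}$ does not embed into $M^\nu$ over $M^\varrho$.*

*Proof.* Otherwise take $\varepsilon\in w\setminus w'$. Then 5.1 gives $f$ with $F(f\restriction\delta)=\xi_\varepsilon(\delta)$ for almost all $\delta\in S_\varepsilon$, contrary to the choice of $\xi_\varepsilon$. $\square_{5.2}$

### (C) Counting

For $b:\lambda^{++}\to\mathcal P(\lambda^+)$, let $N^b_\alpha$ be the model attached to $\langle\eta_{b(\beta)}:\beta<\alpha\rangle$, and let $N^b=\bigcup_\alpha N^b_\alpha$. This model is saturated and has universe $\lambda^{++}$.

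By 0.4, it suffices to show that for each model $N$ with universe $\lambda^{++}$ the set $\Xi=\{b:N^b\cong N\}$ is predictable. For $b\in\Xi$ fix an isomorphism $G_b:N^b\to N$.

Suppose $b,b'\in\Xi$ agree below $\alpha$, and $G_b,G_{b'}$ agree on $N^b_\alpha$. Then $G_{b'}^{-1}G_b$ embeds $N^b_{\alpha+1}$ over $N^b_\alpha$ into some $N^{b'}_\beta$ with $\alpha<\beta<\lambda^{++}$. So $b(\alpha)\subseteq b'(\alpha)$ by 5.2, and equality follows by symmetry.

For a club of $\alpha<\lambda^{++}$, the universe of $N^b_\alpha$ is $\alpha$. For these $\alpha$, the value $b(\alpha)$ is therefore a function, depending only on $N$ and the chosen isomorphisms, of the sequence
$$\big\langle (b(\beta),G_b(\beta)):\beta<\alpha\big\rangle .$$
Its entries lie in a fixed set of size $2^{\lambda^+}$. Hence $\Xi$ is predictable. $\square_{2.3}$
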